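\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bq}{\overline{q}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{\vspace{-2cm}\textbf{Noncrossing graphs and the skein algebra\\ of the 4-holed disk}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's theorems, which provide a monomial basis and a presentation for the Kauffman bracket skein algebra of the $4$-holed disk over $\mathbb{Z}[q^{\pm\frac12}]$. The monomials and the multicurves are indexed by the same noncrossing graphs, and the transition matrix is triangular. The argument for the basis works for any number of holes.
\end{abstract}

\section{Introduction}

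Throughout, $R=\mathbb{Z}[q^{\pm\frac12}]$. The \emph{Kauffman bracket skein algebra} of an oriented surface $\Sigma$ is spanned over $R$ by the isotopy classes of framed links in $\Sigma\times[0,1]$, subject to
$$\mathbf{l}_\times=q^{\frac12}\mathbf{l}_++q^{-\frac12}\mathbf{l}_-,\qquad \mathbf{l}\sqcup\bigcirc=-(q+q^{-1})\mathbf{l}.$$
Here $\mathbf{l}_\pm$ are the two smoothings of a crossing, and $\mathbf{l}_+$ merges the two quadrants swept out when the overstrand is turned counterclockwise onto the understrand. Diagrams carry the blackboard framing, and in a product the left factor lies on top. We write $\mathcal{S}_n$ for the skein algebra of the $n$-holed disk $\Sigma_{0,n+1}$.

Bullock and Przytycki asked for the structure of these algebras \cite[Problem 1.92 (J)]{Ki97}. Bullock \cite{Bu99} found generators, and $\mathcal{S}_3$ was presented in \cite{BP00}. Cooke and Lacabanne \cite{CL26} presented $\mathcal{S}_4$ after extending scalars to $\mathbb{C}(q^{\frac14})$, by comparing a rewriting system with a Hilbert series. Chen \cite{Ch24} obtained a presentation over $R$ itself, together with a monomial basis. For general $n$, he bounded the degrees of the defining relations in \cite{Ch22}.

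Place the holes at the vertices of a regular $n$-gon and number them clockwise. Let $\mathbf{z}_i$ be the radial arc from hole $i$ to the outer boundary. For $I=\{i_1<\cdots<i_r\}\neq\emptyset$, let $t_I=t_{i_1\cdots i_r}$ be the boundary of a thin neighborhood of the convex hull of the holes in $I$. It crosses $\mathbf{z}_i$ once if $i\in I$, and misses it otherwise. For $n=4$, let $\mathcal{G}$ be the set of these fifteen curves, and put $t_0=t_{1234}$.

\begin{nota}
Put $\bq=q^{-1}$, $\alpha=q+\bq$ and $\Lambda=R[t_1,\ldots,t_n]$. The \emph{rotations} of a relation in $\mathcal{S}_4$ result from applying the powers of the cycle $(1234)$ to all index sets. Its \emph{mirror image} results from inverting $q^{\frac12}$ and reversing every product.
\end{nota}

We reprove the two main results of \cite{Ch24}.

\begin{thm}\label{thm:basis}
The $\Lambda$-module $\mathcal{S}_4$ is free, with basis
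$$\mathcal{B}=\big\{t_{12}^{j_1}t_{23}^{j_2}t_{34}^{j_3}t_{14}^{j_4}a\colon j_1,\ldots,j_4\ge0,\ a\in\mathcal{A}\big\},$$
where
$$\mathcal{A}=\bigcup_{k\ge0}\big\{t_{13}^k,\ t_{13}^kt_0,\ t_{13}^kt_{123},\ t_{13}^kt_{134},\ t_{24}^k,\ t_{24}^kt_0,\ t_{24}^kt_{124},\ t_{24}^kt_{234}\big\}.$$
\end{thm}

\begin{thm}\label{thm:presentation}
The $R$-algebra $\mathcal{S}_4$ has the presentation $\langle\mathcal{G}\mid\mathcal{H}\rangle$, where $\mathcal{H}$ consists of the following relations and all their rotations.

{\rm(a)} Commuting relations: $t_0,\ldots,t_4$ are central, $t_{12}$ commutes with $t_{34}$, $t_{123}$ and $t_{124}$, and $t_{13}$ commutes with $t_{123}$.

{\rm(b)} Commutator relations:
\begin{align}
t_{23}t_{12}&=\bq^2t_{12}t_{23}+(q-\bq^3)t_{13}+(1-\bq^2)(t_1t_3+t_2t_{123}),\label{b1}\\
t_{13}t_{12}&=q^2t_{12}t_{13}+(\bq-q^3)t_{23}+(1-q^2)(t_2t_3+t_1t_{123}),\label{b2}\\
t_{24}t_{12}&=\bq^2t_{12}t_{24}+(q-\bq^3)t_{14}+(1-\bq^2)(t_1t_4+t_2t_{124}),\label{b3}\\
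t_{234}t_{14}&=q^2t_{14}t_{234}+(\bq-q^3)t_{123}+(1-q^2)(t_4t_0+t_1t_{23}),\label{b4}\\
t_{124}t_{34}&=\bq^2t_{34}t_{124}+(q-\bq^3)t_{123}+(1-\bq^2)(t_4t_0+t_3t_{12}).\label{b5}
\end{align}

{\rm(c)} Reduction relations:
\begin{align}
t_{13}t_{24}&=\alpha t_0+t_1t_{234}+t_2t_{134}+t_3t_{124}+t_4t_{123}+q^2t_{12}t_{34}+\bq^2t_{14}t_{23}\nonumber\\
&\quad+qt_3t_4t_{12}+\bq t_1t_4t_{23}+qt_1t_2t_{34}+\bq t_2t_3t_{14}+t_1t_2t_3t_4,\label{c1}\\
t_{24}t_{134}&=t_{234}t_{14}+t_{124}t_{34}-t_4t_0-\alpha t_{123}-t_1t_{23}-t_3t_{12}\nonumber\\
&\quad+\bq t_2(t_{34}t_{14}-\bq t_{13}-t_4t_{134}-t_1t_3),\label{c2}\\
t_{123}^2&=\bq t_{12}t_{23}t_{13}-(t_1t_2t_3+qt_1t_{23}+\bq t_2t_{13}+\bq t_3t_{12})t_{123}\nonumber\\
&\quad-t_1^2-t_2^2-t_3^2+\alpha^2-qt_2t_3t_{23}-\bq t_1t_3t_{13}-\bq t_1t_2t_{12}\nonumber\\
&\quad-q^2t_{23}^2-\bq^2t_{13}^2-\bq^2t_{12}^2,\label{c3}\\
t_{123}t_{234}&=(t_{23}+\bq t_2t_3)t_0+\bq t_{12}t_{23}t_{34}-\bq t_3t_{12}t_{234}-\bq t_2t_{123}t_{34}\nonumber\\
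&\quad+\bq^2(t_2t_{124}+t_3t_{134}-t_{12}t_{24}-t_{13}t_{34}+\alpha t_{14}+t_1t_4),\label{c4}\\
t_{123}t_{134}&=t_{13}t_0+t_{12}t_{14}+t_{23}t_{34}-t_1t_{124}-t_3t_{234}-\alpha t_{24}-t_2t_4,\label{c5}\\
t_0t_{234}&=\bq(t_{23}t_{34}-\bq t_{24}-t_2t_4)t_{124}-(qt_2t_{34}+\bq t_3t_{24}+\bq t_4t_{23}+t_2t_3t_4)t_0\nonumber\\
&\quad-q^2t_{34}t_{134}-\bq^2t_{23}t_{123}-\bq t_3t_{23}t_{12}-qt_3t_{14}t_{34}\nonumber\\
&\quad+qt_1t_3^2+q^2t_3t_{13}-t_2t_{12}-t_4t_{14}-\alpha t_1,\label{c6}\\
t_0^2&=\bq t_{12}t_{234}t_{134}-(t_1t_2t_{34}+qt_1t_{234}+\bq t_2t_{134}+\bq t_{12}t_{34})t_0\nonumber\\
&\quad-t_1^2-t_2^2-t_{34}^2+\alpha^2-qt_2t_{34}t_{234}-\bq t_1t_{34}t_{134}-\bq t_1t_2t_{12}\nonumber\\
&\quad-q^2t_{234}^2-\bq^2t_{134}^2-\bq^2t_{12}^2,\label{c7}
\end{align}
and the mirror images of \eqref{c2} and \eqref{c4}.
\end{thm}

The arXiv version of \cite{Ch24} prints $t_1t_{123}$ for $t_1t_{124}$ in \eqref{c5}. This is a misprint: the derivation given there also produces $t_1t_{124}$.

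In \cite{Ch24}, the independence of $\mathcal{B}$ is proved by passing to the ${\rm SL}(2,\mathbb{C})$-character variety. That step rests on Drensky's presentation of the invariants of $2\times2$ matrices \cite{Dr03}, the Gr\"obner basis of \cite{DD01}, and an elimination argument. Spanning is proved separately, from Bullock's generators, the relations $\mathcal{H}$ and a case analysis.

We obtain independence and spanning together, without using $\mathcal{H}$ or any of those results. Associate with $t_I$ the polygon with vertex set $I$, a double edge when $\#I=2$. Then $\mathcal{B}$ lists exactly the noncrossing graphs on four vertices with even valences. These graphs also index the multicurve basis over $\Lambda$, and each monomial equals a unit times its multicurve, plus terms of lower degree. The same argument gives a monomial basis of $\mathcal{S}_n$ for every $n$ (Theorem \ref{thm:general}). For Theorem \ref{thm:presentation}, a weight on the generators replaces the case analysis.

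We quote only two results.
\begin{itemize}
\item The isotopy classes of \emph{multicurves}, that is, disjoint unions of noncontractible simple closed curves, form an $R$-basis of the skein algebra \cite[Theorem 2.3]{Pr99}, \cite[Corollary 4.1]{SW07}.
\item Freely homotopic unoriented simple closed curves in an oriented surface are isotopic \cite{Ep66}.
\end{itemize}

Several ideas are borrowed. Section \ref{sec:relations} follows Chen's use of embedded subsurfaces and mirror images, and passes through his intermediate identities. The saving there is that his three computations with four crossings become instances of one formula. Filtering by intersections with cutting arcs is standard \cite{Bu99,PS19,CL26}. Lemma \ref{lem:cap} imitates the way a Jones--Wenzl idempotent kills caps and absorbs crossings \cite{KL94}. Noncrossing graphs index the classical basis of ${\rm SL}(2)$-invariants of vectors \cite{RTW32}, and a related link between that invariant ring and the Roger--Yang skein algebra appears in \cite{ACDHM}.

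\section{Deriving the relations in $\mathcal{H}$}\label{sec:relations}

Take the center of the disk as base point. The group $\pi_1(\Sigma_{0,n+1})$ is free on letters $1,\ldots,n$, where a loop reads $i$ when it crosses $\mathbf{z}_i$ clockwise, and $\ol{i}=i^{-1}$ when it crosses counterclockwise. If a word $w$ is freely homotopic to a simple closed curve, we denote that curve by $t_w$. This extends the notation $t_{i_1\cdots i_r}$. The curve is unchanged when $w$ is conjugated or inverted, and $t_w=-\alpha$ when $w$ is trivial.

Call a tuple $(a_1,\ldots,a_r)$ in $\pi_1(\Sigma_{0,5})$ \emph{admissible} if it is the image of $(1,\ldots,r)$ under an orientation-preserving based embedding $\Sigma_{0,r+1}\hookrightarrow\Sigma_{0,5}$. Equivalently, the $a_i$ are represented by simple loops that meet only at the base point, where their ends occur in the clockwise order: start of $a_1$, end of $a_1$, start of $a_2$, and so on. The following operations preserve admissibility:
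\begin{itemize}
\item permuting the entries cyclically, deleting one, or replacing two consecutive entries by their product;
\item replacing consecutive entries $a,b$ by $ab\ol{a},a$ or by $b,\ol{b}ab$ (apply a half twist to two holes);
\item appending the inverse of $a_1\cdots a_r$ (add a loop running backwards around the others).
\end{itemize}
Every tuple used below arises from $(1,2,3,4)$ in this way.

Rotations and mirror images of valid relations are valid. They come from rotating the disk and from reflecting $[0,1]$, respectively.

\begin{lem}\label{lem:two}
If $(a,b,c)$ is admissible, then
\begin{align}
t_{ab}t_{bc}&=qt_{abc\ol{b}}+\bq t_{ac}+t_bt_{abc}+t_at_c,\tag{P}\label{P}\\
t_{bc}t_{ab}&=\bq t_{abc\ol{b}}+qt_{ac}+t_bt_{abc}+t_at_c.\tag{P$'$}\label{Pm}
\end{align}
If $(a,b,c,d)$ is admissible, then
\begin{align}
t_{ac}t_{bd}&=\alpha t_{abcd}+t_at_{bcd}+t_bt_{acd}+t_ct_{abd}+t_dt_{abc}+q^2t_{ab}t_{cd}+\bq^2t_{ad}t_{bc}\nonumber\\
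&\quad+qt_ct_dt_{ab}+\bq t_at_dt_{bc}+qt_at_bt_{cd}+\bq t_bt_ct_{ad}+t_at_bt_ct_d.\tag{Q}\label{Q}
\end{align}
\end{lem}

\begin{proof}
Embeddings induce homomorphisms of skein algebras, so it suffices to expand $t_{12}t_{23}$ in $\mathcal{S}_3$ and $t_{13}t_{24}$ in $\mathcal{S}_4$. In either diagram, shade the regions enclosed by exactly one of the two curves. A smoothing of the diagram is specified by the set $E$ of crossings at which shaded regions are merged.

The diagram $t_{12}t_{23}$ has two shaded regions, containing holes $1$ and $3$. They touch at two crossings, one on each side of hole $2$. Merging has coefficient $q^{\frac12}$ on the outer side and $q^{-\frac12}$ on the inner side. The four choices of $E$ give \eqref{P}, whose mirror image is \eqref{Pm}.

The diagram $t_{13}t_{24}$ has one shaded region around each hole, and one crossing for each side of the square. Merging has coefficient $q^{\frac12}$ at the sides $12,34$ and $q^{-\frac12}$ at the sides $23,14$. So a set $E$ of sides contributes the boundary of a neighborhood of $E$ and the four holes, with coefficient
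$$q^{\#(E\cap\{12,34\})-\#(E\cap\{23,14\})}.$$
The full set gives $-\alpha t_0$, and the four sets of size three together give $2\alpha t_0$. The other eleven sets give the other eleven terms of \eqref{Q}.
\end{proof}

We write ${\rm P}(a,b,c)$ for the instance of \eqref{P} at $(a,b,c)$, and likewise for \eqref{Pm} and \eqref{Q}. Both ${\rm P}$ and ${\rm P}'$ can be solved for $t_{abc\ol{b}}$; to \emph{substitute} one of them means to use it in that form.

\begin{proof}[Proof of {\rm(a)} and \eqref{b1}--\eqref{c1}]
The curves in (a) can be made disjoint. Eliminating $t_{abc\ol{b}}$ between \eqref{P} and \eqref{Pm} gives
$$t_{bc}t_{ab}=\bq^2t_{ab}t_{bc}+(q-\bq^3)t_{ac}+(1-\bq^2)(t_at_c+t_bt_{abc}).$$
The triples $(1,2,3)$, $(3,1,2)$, $(1,2,4)$, $(23,4,1)$, $(3,4,12)$ yield \eqref{b1}--\eqref{b5}, in this order. Relation \eqref{c1} is ${\rm Q}(1,2,3,4)$.
\end{proof}

\begin{proof}[Proof of \eqref{c2}--\eqref{c7}]
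For \eqref{c2}, start from ${\rm P}(2,4,\ol{4}341)$:
$$t_{24}t_{134}=qt_{2341\ol{4}}+\bq t_{3412\ol{4}}+t_4t_0+t_2t_{341\ol{4}}.$$
Substitute ${\rm P}(23,4,1)$, ${\rm P}'(3,4,12)$ and ${\rm P}(3,4,1)$.

For \eqref{c5}, start from ${\rm P}'(34\ol{3},31,2)$:
$$t_{123}t_{134}=\bq t_{412\ol{1}}+qt_{234\ol{3}}+t_{13}t_0+t_2t_4.$$
Substitute ${\rm P}'(4,1,2)$ and ${\rm P}(2,3,4)$.

For \eqref{c4}, subtract ${\rm P}(1,23\ol{2},24\ol{2})$ from ${\rm P}(1,23,4)$. The terms $qt_{1234\ol{3}\,\ol{2}}$ and $t_1t_4$ cancel, leaving
$$t_{123}t_{234}-t_{123\ol{2}}t_{34}=\bq t_{14}+t_{23}t_0-\bq t_{124\ol{2}}-t_3t_{1234\ol{2}}.$$
Substitute ${\rm P}(1,2,3)$, ${\rm P}(1,2,4)$ and ${\rm P}(1,2,34)$.

For \eqref{c6}, take ${\rm Q}(3,4,2,d)$ with $d=(3412)^{-1}$. This tuple comes from $(3,4,1,2,d)$ by deleting an entry, and the identity reads
\begin{align*}
t_{23}t_{3412\ol{4}}&=\alpha t_1+t_3t_{341\ol{4}}+t_4t_{14}+t_2t_{12}+t_0t_{234}+q^2t_{34}t_{134}+\bq^2t_{124}t_{24}\\
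&\quad+qt_2t_0t_{34}+\bq t_3t_0t_{24}+qt_3t_4t_{134}+\bq t_2t_4t_{124}+t_2t_3t_4t_0.
\end{align*}
Substitute ${\rm P}(3,4,12)$ and ${\rm P}'(3,4,1)$.

Finally, for an admissible triple, the mirror image of ${\rm Q}(a,b,c,(abc)^{-1})$ is
\begin{align*}
t_{abc\ol{b}}t_{ac}&=t_{abc}^2+(t_at_bt_c+qt_at_{bc}+\bq t_ct_{ab})t_{abc}+t_a^2+t_b^2+t_c^2-\alpha^2\\
&\quad+qt_bt_ct_{bc}+\bq t_at_bt_{ab}+q^2t_{bc}^2+\bq^2t_{ab}^2.
\end{align*}
Substituting ${\rm P}(a,b,c)$ gives the cubic relation of \cite{BP00}. It is \eqref{c3} for $(1,2,3)$ and \eqref{c7} for $(1,2,34)$.
\end{proof}

\section{On multicurves and noncrossing graphs}

In this section $n$ is arbitrary, and $\mathcal{H}$ is not used. Call a multicurve \emph{reduced} if no component is one of $t_1,\ldots,t_n$. By the multicurve basis, $\Lambda$ is a polynomial ring and the reduced multicurves form a $\Lambda$-basis of $\mathcal{S}_n$.

Removing a thin band around each $\mathbf{z}_i$ leaves a disk $\Delta$. The $i$-th band is attached to $\Delta$ along two \emph{shores} parallel to $\mathbf{z}_i$. Together with the arc of the $i$-th hole between them, they form an interval $B_i\subset\partial\Delta$, which we call the $i$-th \emph{block}. The blocks are disjoint and lie in cyclic order on $\partial\Delta$.

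By a \emph{tangle} we mean a tangle diagram $T$ in $\Delta$ which, for each $i$, has the same number $m_i$ of endpoints on the two shores in $B_i$, and which has no other endpoints. Its \emph{degree} is $|T|=\sum_im_i$. Its \emph{closure} $[T]\in\mathcal{S}_n$ is formed by adding $m_i$ parallel strands across the $i$-th band, for each $i$. Every link is isotopic to a closure. Let $\mathcal{F}_d$ be the $\Lambda$-span of the closures of tangles of degree at most $d$, so that $\mathcal{F}_{-1}=0$ and $\mathcal{S}_n=\bigcup_d\mathcal{F}_d$. Note that $t_1,\ldots,t_n$ count as scalars here.

A \emph{cap} is a crossingless arc of $T$ that joins two consecutive endpoints in one block and cuts off an empty half-disk.

\begin{lem}\label{lem:cap}
Let $T$ be a tangle of degree $d$.
\begin{enumerate}
\item[\rm(i)] If $T$ has a cap, then $[T]\in\mathcal{F}_{d-1}$.
\item[\rm(ii)] If $T'$ arises from $T$ by inserting a crossing that exchanges two consecutive endpoints in one block, then $[T']\equiv q^{\pm\frac12}[T]\pmod{\mathcal{F}_{d-1}}$.
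\end{enumerate}
\end{lem}

\begin{proof}
(i) If the ends of the cap lie on the same shore, push the cap through the band; the degree drops by $2$. Otherwise they are the two middle endpoints of some $B_i$, and the cap closes up to $t_i$. Then $[T]$ is $t_i$ times the closure of a tangle of degree $d-1$.

(ii) One smoothing of the new crossing is $T$, and the other has a cap.
\end{proof}

Our graphs have vertex set $\{1,\ldots,n\}$ and may have multiple edges. Write $|\Gamma|$ for the number of edges. A graph is \emph{noncrossing} if it has no pair of edges $ik,jl$ with $i<j<k<l$. Let $\mathcal{N}$ be the set of noncrossing graphs with no loops and with all valences even.

The \emph{graph of a tangle} has one edge $ij$ for each arc from $B_i$ to $B_j$. Each $\Gamma\in\mathcal{N}$ is the graph of a tangle $T_\Gamma$ without crossings or closed components: draw the edges as disjoint arcs between the blocks, and put half of the endpoints in each block on each shore. Disjointness forces the order of the arcs along each block, so $T_\Gamma$ is unique up to isotopy. Its degree is $|\Gamma|$.

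\begin{lem}\label{lem:multicurve}
The elements $[T_\Gamma]$ with $\Gamma\in\mathcal{N}$ and $|\Gamma|\le d$ form a $\Lambda$-basis of $\mathcal{F}_d$.
\end{lem}

\begin{proof}
By the skein relations, $\mathcal{F}_d$ is spanned by closures of tangles of degree at most $d$ without crossings or closed components. If such a tangle has an arc with both ends in one block, then an innermost such arc is a cap. Otherwise the tangle is some $T_\Gamma$. Spanning follows from Lemma \ref{lem:cap}(i) by induction on $d$.

Now read the word of each component of the closure of $T_\Gamma$. The words are nonempty, and their pairs of cyclically consecutive letters give the edges of $\Gamma$. Since $\Gamma$ has no loops, each word is cyclically reduced and has length at least $2$. Hence $[T_\Gamma]$ is a reduced multicurve. A conjugacy class in a free group determines its cyclically reduced word up to cyclic permutation, so the isotopy class of this multicurve determines $\Gamma$. Thus the $[T_\Gamma]$ are distinct members of a $\Lambda$-basis of $\mathcal{S}_n$.
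\end{proof}

From now on, a \emph{monomial} is a formal product, possibly empty, of generators $t_I$ with $\#I\ge2$. Let $\Gamma(t_{i_1\cdots i_r})$ be the polygon with edges $i_1i_2,\ldots,i_{r-1}i_r,i_ri_1$; for $r=2$ this is a double edge. Then $t_I=[T_{\Gamma(t_I)}]$. For a monomial $u$, let $\Gamma(u)$ be the sum of the graphs of its factors, with multiplicities added. The \emph{degree} of $u$ is $|u|=|\Gamma(u)|$.

\begin{lem}\label{lem:leading}
If $u$ is a monomial and $\Gamma=\Gamma(u)$ is noncrossing, then
$$u\equiv q^{\frac e2}[T_\Gamma]\pmod{\mathcal{F}_{|u|-1}}\qquad\text{for some }e\in\mathbb{Z}.$$
\end{lem}

\begin{proof}
Call a tangle \emph{layered} if it consists of arcs without self-crossings, linearly ordered so that at every crossing the higher arc passes over. Stack the factors of $u$, using distinct parallel strands in the bands. This gives $u=[T]$ for a layered tangle $T$ with graph $\Gamma$.

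Match the arcs of $T$ with those of $T_\Gamma$ so that matched arcs join the same two blocks. This prescribes a permutation of the endpoints within each block. Carry it out by successively inserting crossings between consecutive endpoints. Each new crossing involves two different arcs, because $\Gamma$ has no loops, and we let the higher arc pass over. We obtain a layered tangle $T'$ that joins the same pairs of endpoints as $T_\Gamma$. By Lemma \ref{lem:cap}(ii), $[T]\equiv q^{\frac e2}[T']\pmod{\mathcal{F}_{|u|-1}}$ for some $e$.

Put each arc of $T'$ in its own horizontal copy of $\Delta$. Within that disk it can be isotoped, with its ends fixed and its framing vertical, onto the matching arc of $T_\Gamma$. Hence $[T']=[T_\Gamma]$.
\end{proof}

For example, $\Gamma(t_{12}t_{23})$ consists of two double edges, and its multicurve is $t_{123\ol{2}}$. In agreement with the lemma, \eqref{P} gives $t_{12}t_{23}\equiv qt_{123\ol{2}}\pmod{\mathcal{F}_3}$.

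\begin{thm}\label{thm:general}
Any set of monomials that $u\mapsto\Gamma(u)$ maps bijectively onto $\mathcal{N}$ is a $\Lambda$-basis of $\mathcal{S}_n$.
\end{thm}

\begin{proof}
By Lemmas \ref{lem:multicurve} and \ref{lem:leading}, its members of degree $d$ lie in $\mathcal{F}_d$ and give a $\Lambda$-basis of $\mathcal{F}_d/\mathcal{F}_{d-1}$, for every $d\ge0$.
\end{proof}

\begin{rmk}
Such sets exist for every $n$. Indeed, a graph with even valences is an edge-disjoint union of cycles, and a noncrossing cycle of length at least $2$ is some $\Gamma(t_I)$. In particular the $t_I$ generate $\mathcal{S}_n$, which is the planar case of Bullock's theorem \cite{Bu99}.
\end{rmk}

\section{The basis and the presentation of $\mathcal{S}_4$}

Now let $n=4$. Call $t_{12},t_{23},t_{34},t_{14}$ \emph{sides}, $t_{13},t_{24}$ \emph{diagonals}, and $t_{123},t_{124},t_{134},t_{234}$ \emph{triangles}.

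\begin{proof}[Proof of Theorem \ref{thm:basis}]
Each $\Gamma\in\mathcal{N}$ is uniquely the sum of some double edges and a simple graph $\Gamma_0$, formed by the edges of odd multiplicity. The graph $\Gamma_0$ is noncrossing and has valences $0$ or $2$. So it is empty, or $\Gamma(t_0)$, or the graph of a triangle. Thus $\Gamma=\Gamma(u)$, where $u$ is a product of sides, diagonals and at most one generator of degree $\ge3$, and $u$ is unique up to the order of its factors.

Such a product has a noncrossing graph exactly when the edges $13$ and $24$ do not both occur. The edge $13$ comes from $t_{13},t_{123},t_{134}$, and the edge $24$ comes from $t_{24},t_{124},t_{234}$. Hence $u\mapsto\Gamma(u)$ maps $\mathcal{B}$ bijectively onto $\mathcal{N}$, and Theorem \ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:presentation}]
Let $\widetilde{\mathcal{S}}=\langle\mathcal{G}\mid\mathcal{H}\rangle$. By (a) it is a $\Lambda$-algebra spanned by monomials, and by Section \ref{sec:relations} it maps to $\mathcal{S}_4$. In view of Theorem \ref{thm:basis}, this map is an isomorphism once $\mathcal{B}$ spans $\widetilde{\mathcal{S}}$ over $\Lambda$.

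Give weight $0$ to the sides, $4$ to the diagonals, $6$ to the triangles and $7$ to $t_0$, and extend additively to monomials. Compare monomials first by degree and then by weight. This order has no infinite descending chain and is compatible with multiplication. Rotating or reversing a monomial does not change its degree or weight.

In each relation in (c), no monomial on the right has larger degree than the left side. Those of equal degree have smaller weight:
$$\begin{array}{l|c|l|c}
\text{left side}&\text{weight}&\text{same degree on the right}&\text{weights}\\ \hline
t_{13}t_{24}&8&t_0,\ \ t_{12}t_{34},\ \ t_{14}t_{23}&7,\ 0,\ 0\\
t_{24}t_{134}&10&t_{234}t_{14},\ \ t_{124}t_{34}&6,\ 6\\
t_{123}^2&12&t_{12}t_{23}t_{13}&4\\
t_{123}t_{234}&12&t_{23}t_0,\ \ t_{12}t_{23}t_{34}&7,\ 0\\
t_{123}t_{134}&12&t_{13}t_0&11\\
t_0t_{234}&13&t_{23}t_{34}t_{124}&6\\
t_0^2&14&t_{12}t_{234}t_{134},\ \ t_{12}t_{34}t_0&12,\ 7
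\end{array}$$

Call two generators $g,h$ of degree $\ge2$, possibly equal, a \emph{bad pair} if both have degree $\ge3$, or if $\Gamma(gh)$ contains both $13$ and $24$. Up to rotation and order, the bad pairs are the seven in the first column. Using the mirror images of \eqref{c2} and \eqref{c4} and the centrality of $t_0$, we see that for a bad pair both $gh$ and $hg$ are $\Lambda$-combinations of smaller monomials.

Any other pair of distinct generators contains a side, or consists of a diagonal and either $t_0$ or a triangle containing that diagonal. For these, (a) and (b) give $gh=q^khg$ plus terms of smaller degree, with $k\in\{0,\pm2\}$.

So, modulo smaller monomials, exchanging two adjacent factors of a monomial $u$ multiplies it by a unit; for a bad pair, both products vanish modulo smaller monomials. We may therefore reorder $u$ at will. If two of its factors form a bad pair, bring them together, and $u$ becomes a combination of smaller monomials. Otherwise $u$ has at most one factor of degree $\ge3$ and $\Gamma(u)$ is noncrossing, so a reordering of $u$ lies in $\mathcal{B}$. By induction, $\mathcal{B}$ spans $\widetilde{\mathcal{S}}$.
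\end{proof}

\end{document}
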